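# Canonical representations of MALL proofs in logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagnol proved that equivalence of cut-free proofs in unit-free multiplicative-additive linear logic (MALL⁻) is Logspace-complete. He left open whether equivalence classes have canonical representations of low complexity. We show that a canonical representation can itself be computed in logarithmic space. Slices can be read from it in polynomial time, and a canonical sequent proof in quasipolynomial time. We also show that, unless W[2] = FPT, no canonical representation has both polynomial-time translation and polynomial-time sequentialization.

## 1. Previous work and results

Write $\pi\sim\pi'$ if two cut-free MALL⁻ proofs have the same conclusion and are related by rule commutations. A map on proofs is *canonical* if it takes equal values exactly on equivalent proofs.

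### Previous work

- The proof nets of Hughes and van Glabbeek [2] are canonical, but can be exponentially larger than the proof.
- Girard's monomial nets [3] and the conflict nets of Hughes and Heijltjes [4] are small, but are not invariant under all commutations.
- Bagnol [1] proved that deciding $\pi\sim\pi'$ is Logspace-complete under AC⁰ reductions. He measures a notion of proof net by the complexity of its translation map. His conclusion notes that canonical representatives might be impossible to build efficiently, and suggests studying this through decision tree minimization.
- Decision tree minimization has no polynomial-time constant-factor approximation unless P = NP. Under stronger assumptions, certain subpolynomial factors are also excluded [5, 6]. This does not exclude canonical forms, which may be polynomially larger than the optimum.

A polynomial-*time* canonical map can be obtained by combining Bagnol's encoding with classical minimization of weighted automata (see [7]). I regard that as part of the known baseline. It uses matrix rank, which is not known to be computable in logarithmic space.

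### New results

Let $|\pi|$ be the bit length of $\pi$. Let $\mathrm{opt}(\pi)$ be the least length of an equivalent proof.

**Theorem 1.** There is a map $\mathrm{net}$ from cut-free MALL⁻ proofs to strings with the following properties.

- **(a)** It is computable in deterministic logarithmic space, and $\mathrm{net}(\pi)=\mathrm{net}(\pi')$ if and only if $\pi\sim\pi'$.
- **(b)** Given $\mathrm{net}(\pi)$ and a choice of side for each $\&$, the corresponding slice of $\pi$ is computable in polynomial time.
- **(c)** Given only $\mathrm{net}(\pi)$, a proof equivalent to $\pi$ is computable in time $|\pi|^{O(\log|\pi|)}$.

Part (a) strengthens Bagnol's upper bound, which follows by comparing two outputs. By his lower bound, logarithmic space is optimal in the sense that comparing the outputs of any canonical map is Logspace-hard.

**Theorem 2.** Assume W[2] ≠ FPT. For no constant $c$ is there a polynomial-time algorithm mapping every proof $\pi$ to an equivalent proof of length at most $\mathrm{opt}(\pi)^c$. Consequently, there are no polynomial-time maps $\mathbf t,\mathbf s$ such that $\mathbf t$ is canonical and $\mathbf s(\mathbf t(\pi))\sim\pi$ for all $\pi$.

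So Bagnol's question has a positive answer for translation, and a conditional negative answer once polynomial-time sequentialization is required. In the terminology of [8], proof equivalence has a logspace complete invariant but, conditionally, no polynomial-time canonical form. An unconditional Theorem 2 would imply P ≠ NP.

The representation consists of integer matrices, and its polynomial size bound has a large exponent. I do not claim a geometric correctness criterion or a cut-elimination procedure for it.

### Results used without proof

- **Slices [2].** Two proofs of the same sequent are equivalent if and only if they have the same set of slices.
- **Arithmetic [9].** Iterated sums, iterated products and division of binary integers are computable in logspace. So are iterated products of univariate integer polynomials, by substitution of a large power of two.
- **Gap hitting set [10].** For every constant $\gamma\ge1$, it is W[2]-hard, with parameter $k$, to distinguish set families with a hitting set of size at most $k$ from those with none of size at most $\gamma k$. The source states the dual form, for set cover.

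## 2. Proofs as sums of cubes

Formulas are built from literals using $\otimes$, ⅋, $\oplus$ and $\&$. Besides exchange, the rules are

$$
\frac{}{\alpha^\perp,\alpha}\qquad
\frac{\Sigma,A_0,A_1}{\Sigma,A_0\,⅋\,A_1}\qquad
\frac{\Sigma_0,A_0\quad\Sigma_1,A_1}{\Sigma_0,\Sigma_1,A_0\otimes A_1}\qquad
\frac{\Sigma,A_b}{\Sigma,A_0\oplus A_1}\qquad
\frac{\Sigma,A_0\quad\Sigma,A_1}{\Sigma,A_0\,\&\,A_1}.
$$

As in [1], a proof is a tree labelled with rules and sequents. Every formula occurrence in it descends to a subformula occurrence of the conclusion $\Gamma$, and we identify the two.

The occurrences of $\&$ in $\Gamma$ are its *variables* $x_1,\dots,x_n$. A *link* is a pair of literal occurrences of $\Gamma$. Given $v\in\{0,1\}^n$, retain only premise $v_j$ of each rule introducing $x_j$. The links of the retained axioms form the *slice* $\theta_\pi(v)$.

Three facts follow by induction on proofs:

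- Every rule is retained under some $v$.
- Every formula of a retained sequent contains an end of a link of the slice.
- No literal occurrence is used by two retained axioms.

The following reformulation is due to Bagnol.

**Lemma 3.** For proofs of the same sequent, $\pi\sim\pi'$ if and only if $\theta_\pi=\theta_{\pi'}$ as functions.

*Proof.* Equal functions give equal sets of slices. Conversely, suppose the sets are equal. Fix $v$ and choose $v'$ with $\theta_{\pi'}(v')=\theta_\pi(v)$.

Suppose a rule introducing $x_j=A_0\,\&\,A_1$ is retained in $\pi'$ under $v'$. The common slice then touches $A_{v'_j}$. So some axiom retained in $\pi$ under $v$ lies above premise $v'_j$ of a rule introducing $x_j$, which forces $v_j=v'_j$. Hence $v$ and $v'$ retain the same part of $\pi'$, and $\theta_{\pi'}(v)=\theta_\pi(v)$. ∎

For a link $\ell$, let $f_\ell(v)=1$ if $\ell\in\theta_\pi(v)$, and $f_\ell(v)=0$ otherwise. A *cube* is a function $\prod_j g_j(x_j)$ with each $g_j\in\{1,x_j,1-x_j\}$.

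An axiom is retained exactly when $v$ agrees with the $\&$-premises on its path to the root. This condition is a cube. Thus **each $f_\ell$ is a sum of at most $|\pi|$ cubes**, one for each axiom with link $\ell$. These lists of cubes are computable in logspace, because tracing an occurrence to the root requires only a node and a position in its sequent.

We must now encode such a sum in a way that depends only on the function it computes. In particular, the length of the encoding cannot depend on the number of cubes supplied. The next section gives an intrinsic substitute for that number.

## 3. An intrinsic size measure

On functions of one Boolean variable, consider the functionals
$$\varepsilon_0(g)=g(0),\qquad \varepsilon_1(g)=g(1),\qquad \varepsilon_*(g)=g(0)-g(1).$$
Any two of them determine $g$. For $h:\{0,1\}^n\to\mathbb Q$ and $z\in\{0,1,*\}^n$, put $h[z]=(\varepsilon_{z_1}\otimes\dots\otimes\varepsilon_{z_n})(h)$. This is the rational analogue of the extended truth vector of switching theory [11]. Define
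$$q(h)=2^{-n}\sum_z h[z]^2,\qquad w(h)=2^{-n}\,\#\{z:h[z]\ne0\}.$$

The quadratic form $q$ comes from an inner product that is multiplicative over variables. Each of $1,x,1-x$ has norm $1$, and any two distinct ones have inner product $\pm\frac12$. If $f$ is a sum of $s$ cubes, all $f[z]$ are integers, so
$$w(f)\le q(f)\le s^2. \tag{1}$$
Moreover, $q(f)$ is computable in logspace by summing over pairs of cubes.

Write $h=\sum_S\hat h(S)\prod_{j\in S}(1-2x_j)$ for the Fourier expansion. Let $\operatorname{ord}h$ be the least $|S|$ with $\hat h(S)\neq0$, with $\operatorname{ord}0=\infty$.

**Lemma 4.**

1. We have $w(ag+bh)\le w(g)+w(h)$ for all scalars $a,b$. Fixing a variable does not increase $w$.
2. For every partition of the variables into two parts, the matrix $(h(u,v))_{u,v}$ has rank at most $w(h)^2$.
3. If $h\ne0$, then $(3/2)^{\operatorname{ord}h}\le w(h)$.

*Proof.* Applying the three functionals to one variable gives functions $h_0,h_1,h_*$ with
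$$2w(h)=w(h_0)+w(h_1)+w(h_*). \tag{2}$$

*Part 1.* Subadditivity is immediate. It gives $w(h_0)\le w(h_1)+w(h_*)$, so $w(h_0)\le w(h)$ by (2). The same holds for $h_1$.

*Part 2.* For a space $U$ of functions on $n$ variables, define
$$w(U)=2^{-n}\,\#\{z:g[z]\neq0\text{ for some }g\in U\}.$$
We show $w(U)\ge\sqrt{\dim U}$ by induction on $n$. The case $n=0$ is clear.

Let $r=\dim U$. The images $U_0,U_1,U_*$ satisfy the analogue of (2), and any two of their dimensions sum to at least $r$. Let $a$ be the smallest of the three dimensions. If $a\ge r/2$, their square roots sum to at least $3\sqrt{r/2}\ge2\sqrt r$. Otherwise the sum is at least $\sqrt a+2\sqrt{r-a}$. This expression is concave in $a$ and is at least $2\sqrt r$ at both $a=0$ and $a=r/2$. The claim follows. In particular, every nonzero function has $w\ge1$.

Now let $U$ be spanned by the functions $h(\cdot,v)$. For every $z$ counted by $w(U)$, the function $v\mapsto h(\cdot,v)[z]$ is nonzero, so it has $w\ge1$. Therefore $w(h)\ge w(U)\ge\sqrt{\dim U}$.

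*Part 3.* Use induction on $n$, the case $n=0$ being clear. Let $k=\operatorname{ord}h$ and write $h=g+(1-2x_n)g'$, where $g,g'$ do not involve $x_n$. Then $\operatorname{ord}g\ge k$ and $\operatorname{ord}g'\ge k-1$. The three functions in (2) are $g+g'$, $g-g'$ and $2g'$.

If $\operatorname{ord}g'=k-1$, all three have order $k-1$. Otherwise all three have order at least $k$, and at least two are nonzero. In both cases (2) gives $w(h)\ge(3/2)^k$. ∎

## 4. Linear tests computable in logspace

We construct a short list of linear functionals that detects every nonzero function of small $w$. The plan of finding a low-degree term and then hashing its variables follows work on identity testing [12] and colour coding [13].

We need two known tools, whose proofs are included. The first is a perfect hash family in the style of [14].

**Lemma 5.** For $1\le k\le n$ there is a list $\mathcal K(n,k)$ of $n2^{O(k)}$ maps $[n]\to[k]$ such that every $k$-subset of $[n]$ is mapped bijectively by some member. The list can be enumerated and evaluated in space $O(k+\log n)$.

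*Proof.* Let $p\le2n$ be the least prime above $n$. For $a\in[p-1]$ put $\xi_a(j)=(aj\bmod p)/p$. Fix a $k$-set $S$. Call a half-open dyadic subinterval of $[0,1)$ *crowded* if it contains at least two points of $\xi_a(S)$.

For random $a$ and $j\ne j'$, the residue $a(j-j')$ is uniform among the nonzero residues. So $\xi_a(j)$ and $\xi_a(j')$ share a dyadic interval of length $2^{-l}$ with probability at most $2p2^{-l}/(p-1)\le4\cdot2^{-l}$. The expected number of crowded intervals is therefore at most
$$\sum_{l\ge0}\min(2^l,\,2k^22^{-l})\le6k.$$
For some $a$, bisecting exactly the crowded intervals thus gives a binary tree with at most $6k$ internal nodes whose leaf intervals separate $\xi_a(S)$.

Index the list by a value $a$ and a binary tree with at most $6k$ internal nodes and exactly $k$ marked leaves. Map $j$ to $i$ if $\xi_a(j)$ lies in the $i$-th marked leaf, and to $1$ if its leaf is unmarked. A marked tree is described by $O(k)$ bits, which gives both bounds. ∎

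The second tool is from Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu [15], who trace the Wronskian argument to Moura. Put $\lambda_j(t)=\log(1+jt)\in\mathbb Q[[t]]$ and $\lambda=(\lambda_1,\dots,\lambda_n)$, where $n\ge1$.

**Lemma 6.** Let $P\in\mathbb Q[y_1,\dots,y_n]$ be nonzero. Suppose that $P$ and its partial derivatives of all orders span a space of dimension $R$. Then $P(\lambda(t))$ has a nonzero coefficient in degree at most $nR^2$.

*Proof.* The $\lambda_j$ are algebraically independent. Indeed, if $G(\lambda(t))=0$, analytic continuation around the points $-1/j$ shows that $G$ vanishes on $(2\pi i\mathbb Z)^n$, so $G=0$.

Take a basis $P_1=P,P_2,\dots,P_R$ of the derivative space. Set
$$D=\partial_t+\sum_j\frac{j}{1+jt}\,\partial_{y_j},\qquad W=\det(D^aP_b)_{0\le a<R,\ 1\le b\le R}.$$
Each $\partial_{y_j}$ commutes with $D$. It acts nilpotently on the derivative space, so its trace there is zero. Differentiating the determinant column by column gives $\partial_{y_j}W=0$. Hence $W\in\mathbb Q(t)$.

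Substituting $y=\lambda(t)$ shows that $W$ is the Wronskian of the linearly independent series $P_b(\lambda(t))$. Thus $W\ne0$.

Let $Q=\prod_j(1+jt)$. By induction on $a$, the expression $Q^aD^aP_b$ is a polynomial of degree at most $a(n-1)$ in $t$. Since $Q(0)=1$, the order of $W$ at zero is at most $(n-1)\binom R2$.

If $P(\lambda(t))$ has order $e$, every entry of the first column of the Wronskian has order at least $e-R+1$. Hence $e\le R-1+(n-1)\binom R2\le nR^2$. ∎

**Proposition 7.** For $n\ge0$ and $M\ge1$ there is a list $\Phi(n,M)$ of $(n+M+1)^{O(1)}$ linear functionals on functions $\{0,1\}^n\to\mathbb Q$ such that:

1. If $h\ne0$ and $w(h)\le M$, then $\varphi(h)\ne0$ for some $\varphi\in\Phi(n,M)$.
2. The values of the functionals on a given cube are integers, computable in space $O(\log(n+M+1))$.

For $n=0$ the list consists of the identity alone.

*Proof.* The first functional is $2^n\hat h(\varnothing)$. For each $1\le k\le n$ with $2^k\le M^2$, and each $\kappa\in\mathcal K(n,k)$, define
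$$P_{h,\kappa}(y)=\sum_{S:\ \kappa\text{ maps }S\text{ bijectively onto }[k]}\hat h(S)\prod_{j\in S}y_j.$$
For each $0\le e\le nM^8$, include the functional
$$h\longmapsto 2^n(e!)^k\,[t^e]\,P_{h,\kappa}(\lambda(t)),$$
where $[t^e]$ extracts a coefficient.

*Part 1.* Let $k=\operatorname{ord}h$. If $k=0$, the first functional works. Otherwise Lemma 4(3) gives $2^k\le M^2$, and Lemma 5 gives $\kappa$ with $P_{h,\kappa}\ne0$.

A derivative of $P_{h,\kappa}$ vanishes unless it is taken with respect to variables of distinct colours. Fix their set of colours $J\subseteq[k]$. The coefficient vectors of the corresponding derivatives are the rows of a submatrix of
$$\big(\hat h(S\cup S')\big)_{S\subseteq\kappa^{-1}(J),\ S'\subseteq[n]\setminus\kappa^{-1}(J)}.$$
This matrix is obtained from a matrix of values of $h$ by invertible Fourier transforms on rows and columns. By Lemma 4(2), its rank is at most $M^2$. Summing over $J$, the derivative space has dimension at most $2^kM^2\le M^4$. Lemma 6 now applies.

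*Part 2.* A cube fixing $a$ variables equals $2^{-a}\prod_j(1+\sigma_j(1-2x_j))$, with $\sigma_j\in\{0,1,-1\}$. The first functional has value $2^{n-a}$ on it. The others have values
$$2^{n-a}\,[t^e]\prod_{i=1}^k\Big(\sum_{j:\,\kappa(j)=i}\sigma_j\,e!\,\lambda_j(t)\Big).$$
After truncation at degree $e$, each factor is an integer polynomial of polynomial bit length. The cited arithmetic results compute these values within the space bound. An index $(k,\kappa,e)$ also fits in that space. ∎

## 5. The canonical map: Theorem 1(a) and (b)

Let $f$ be a sum of $s$ cubes on $n$ variables. Put
$$m=\max(1,\lceil q(f)\rceil),\qquad \Phi_i=\Phi(i,m^3).$$
Define $\mathrm{code}(f)$ to be the following list of integer matrices:
$$H_i=\big((\varphi\otimes\psi)(f)\big)_{\varphi\in\Phi_i,\ \psi\in\Phi_{n-i}}\qquad(0\le i\le n),$$
$$H_{i,b}=\big((\varphi\otimes\varepsilon_b\otimes\psi)(f)\big)_{\varphi\in\Phi_{i-1},\ \psi\in\Phi_{n-i}}\qquad(1\le i\le n,\ b\in\{0,1\}).$$
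Here $\varphi$ acts on an initial block of variables and $\psi$ on a final block.

The code depends only on the function $f$. By (1), $m\le\max(1,s^2)$. Each entry is a sum, over the given cubes, of products of test values on cubes. So Proposition 7 shows that the code is computable in logspace.

Decoding follows the Hankel matrix method for weighted automata [7].

**Lemma 8.** Each linear system $H_{i-1}B_{i,b}=H_{i,b}$ has a rational solution. For any choice of solutions,
$$f(v)=H_0B_{1,v_1}\cdots B_{n,v_n}\qquad\text{for all }v. \tag{3}$$

*Proof.* Split the variables after position $i$. Let $U_i$ be spanned by the functions $f(\cdot,v)$, and $V_i$ by the functions $f(u,\cdot)$. These spaces have the same dimension $r_i$, and $r_i\le m^2$ by (1) and Lemma 4(2).

Each space has a basis of restrictions of $f$. By Lemma 4(1), every element of either space has $w\le m^3$. Thus the tests $\Phi_i$ are jointly injective on $U_i$, and the tests $\Phi_{n-i}$ are jointly injective on $V_i$.

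For $u\in\{0,1\}^i$, define the row vector
$$G_i(u)=\big(\psi(f(u,\cdot))\big)_{\psi\in\Phi_{n-i}}.$$
Its coordinates, as functions of $u$, lie in $U_i$. Injectivity on $V_i$ shows that the matrix with rows $G_i(u)$ has rank $r_i$. So these coordinates span $U_i$.

The coordinates of $u\mapsto G_i(u,b)$ lie in $U_{i-1}$. Hence there is a matrix $B$ with
$$G_{i-1}(u)B=G_i(u,b)\qquad\text{for all }u\in\{0,1\}^{i-1}. \tag{4}$$
Applying the tests $\Phi_{i-1}$ in $u$ turns (4) into $H_{i-1}B=H_{i,b}$. By injectivity on $U_{i-1}$, the two systems have the same solutions. Finally, $G_0=H_0$ and $G_n(v)=f(v)$, so iterating (4) gives (3). ∎

Define
$$\mathrm{net}(\pi)=\big(\Gamma,\ (\mathrm{code}(f_\ell))_\ell\big),$$
where $\ell$ runs through all links of $\Gamma$ in lexicographic order. Logspace maps are closed under composition, so $\mathrm{net}$ is computable in logspace.

The string $\mathrm{net}(\pi)$ depends only on $(\Gamma,\theta_\pi)$, and by Lemma 8 it determines this pair. Lemma 3 gives Theorem 1(a). Gaussian elimination and (3) give Theorem 1(b). ∎

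## 6. Sequentialization: Theorem 1(c)

We adapt the bounded-rank search of Ehrenfeucht and Haussler [16] from decision trees to proofs. We suppress exchanges, which can be inserted afterwards with polynomial overhead.

Define the *rank* of a proof as follows. An axiom has rank $0$. A $\&$-rule with premise ranks $r_0,r_1$ has rank $\max(r_0,r_1,1+\min(r_0,r_1))$. Every other rule takes the maximum rank of its premises. A proof of rank $r$ has at least $2^r$ axioms.

A *state* is a pair $(\Delta,\theta)$, where $\theta$ is the slice function of some proof of $\Delta$. Such a proof *realizes* the state. A *move* is a backward application of a rule to $\Delta$. Moves are available under these conditions:

- A ⅋-move or $\&$-move is always available on a formula of that shape.
- The move from $\Sigma,A_0\oplus A_1$ to $\Sigma,A_b$ is available if no slice touches $A_{1-b}$.
- For $\Sigma,A_0\otimes A_1$, join two formulas of $\Sigma,A_0,A_1$ when some link of some slice joins them. The move is available if this graph has exactly two components $\Delta_0\ni A_0$ and $\Delta_1\ni A_1$, and the presence of each link inside $\Delta_b$ depends only on the variables of $\Delta_b$. Its premises are $\Delta_0$ and $\Delta_1$.

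The *residual* of $\theta$ on a premise keeps the links inside that premise and sets all variables outside it to $0$. The one exception is that premise $b$ of a $\&$-move sets the principal variable to $b$.

**Lemma 9.** Let $\pi$ realize $(\Delta,\theta)$.

1. Unless $\pi$ is an axiom, its last rule is an available move, and its immediate subproofs realize the residuals.
2. For every available move, each residual is realized by a proof of rank at most that of $\pi$. Applying the rule to any proofs realizing the residuals gives a proof realizing $\theta$.

*Proof.* We use a connectedness property: whenever the conclusion of a proof is split into two nonempty groups of formulas, some axiom link joins the groups. This follows by induction, since for each rule such a split induces a split of some premise into two nonempty groups.

Part 1 follows from connectedness and the definition of slices.

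For part 2, first consider a move other than $\otimes$. Replace its principal formula throughout $\pi$ by $A_0,A_1$ in the ⅋ case, and by $A_b$ in the additive cases. Delete the rules that introduced it. In the $\&$ case, also delete their premises numbered $1-b$. In the $\oplus$ case no rule chooses $A_{1-b}$, since no slice touches that formula.

The resulting proof has the same slices as $\pi$, restricted in the $\&$ case to assignments giving the principal variable the value $b$. Its rank has not increased. Both assertions follow for these moves.

For a $\otimes$-move, we prove the following claim by induction on $\pi$.

> Suppose $\pi$ proves $\Sigma_0,\Sigma_1,A_0\otimes A_1$, and no axiom link joins side 0, namely $\Sigma_0,A_0$, to side 1, namely $\Sigma_1,A_1$. Then the residual on side 0 is realized by a proof of no greater rank.

If the last rule introduces $A_0\otimes A_1$, connectedness forces its premises to be the two sides. Take the subproof of side 0.

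Otherwise, the principal formula of the last rule lies on some side $b$. Apply the induction hypothesis to each premise containing $A_0\otimes A_1$. A premise not containing it lies wholly on side $b$, by connectedness. If $b=0$, reapply the rule. If $b=1$, drop the rule and keep the proof obtained by induction, using premise $0$ in the case of $\&$. This yields exactly the side-0 links with the side-1 variables set to $0$, and does not increase rank.

This proves the claim, and side 1 is symmetric. The dependence condition on the move says that $\theta(v)$ is the union of the two residual slices. This gives the second assertion. ∎

Define $\mathrm{Find}(\Delta,\theta,r)$, for $r\ge0$, as follows.

1. If $\Delta$ contains only literals, return the axiom.
2. Otherwise, if a move other than $\&$ is available, take the first one. Call Find with parameter $r$ on its residuals. Combine the results, or fail if a call fails.
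3. Otherwise, fail if $r=0$. If $r>0$, go through both residuals of every $\&$-move, calling Find with parameter $r-1$. At the first success, call Find with parameter $r$ on the other residual of that move. Return the combined proof, or fail if this last call fails. Also fail if no call with parameter $r-1$ succeeds.

**Correctness.** We show by induction on the size of $\Delta$ that Find succeeds exactly when the state has a realization of rank at most $r$, and that it then returns one.

Any returned proof realizes the state by Lemma 9(2), and has rank at most $r$ by construction. Conversely, suppose a realization of rank at most $r$ exists. By Lemma 9(2), all calls with parameter $r$ succeed. If step 3 is reached, Lemma 9(1) shows that this realization ends in a $\&$-rule. One of its premises has rank at most $r-1$, so some call with parameter $r-1$ succeeds.

**Number of calls.** Let $g$ be the number of subformula occurrences of $\Gamma$. The children of a call that keep its parameter work on disjoint sets of occurrences, with the principal connective removed. So a call and its descendants with the same parameter number at most $g$. Each makes at most $2g$ calls with a smaller parameter. The total is at most $(3g^2)^{r+1}$.

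**Cost of a call.** Each state reached is specified by a set of occurrences and an assignment to the variables outside them. To determine the available moves, we test whether a restriction of some $f_\ell$ is zero, and whether two such restrictions are equal.

By (3), each restriction is a matrix product: for a variable fixed to $b$, use $B_{i,b}$ for both values. For two such products $h,h'$,
$$\sum_v h(v)h'(v)=(H_0\otimes H_0')\prod_{i=1}^n\Big(\sum_{b=0}^1B_{i,b}\otimes B'_{i,b}\Big).$$
Thus $\sum_v(h(v)-h'(v))^2$ is computable in polynomial time, which decides equality.

Run Find for $r=0,1,2,\dots$ until it succeeds. This happens for some $r\le\log_2|\pi|$, so the total time is $|\pi|^{O(\log|\pi|)}$. This completes the proof of Theorem 1. ∎

## 7. No polynomial-time canonical proofs

We first prove a gap theorem for decision trees computing total functions. The size of a tree is its number of leaves. We may assume that no path queries a variable twice.

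Reductions from hitting set, amplified by parities, are familiar for *partial* functions [17]. To obtain a total function, we run a tournament among several copies of the problem. This device is modelled on the sink function of [18].

**Proposition 10.** Let $E_1,\dots,E_\mu\subseteq[n]$ be nonempty sets, and let $k\ge1$ and $K\ge2$ be integers. One can compute an integer $d\ge1$ with
$$2^d\le2^{10K^2k^2}(n\mu)^K$$
and, in time $2^{O(Kd)}$, a decision tree for a Boolean function $F$ on $2^{O(d)}$ variables, such that:

- If there is a hitting set of size at most $k$, then $F$ has a tree of size $2^{O(d)}$.
- If there is none of size at most $2Kk$, then every tree for $F$ has size at least $2^{Kd}$.

All implied constants are absolute.

*Proof.* Let $\tau$ be the least even integer with $\tau\ge8Kk$ and $k\tau\ge\log_2(n\mu)$. Put $d=Kk\tau$. The stated bound on $2^d$ holds, and $K,\tau,n,\mu\le2^d$.

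**Points and types.** Let $\Omega=[\tau]\times[n]$, viewed as $\tau$ rows of positions. Construct a set $Z\subseteq\{0,1\}^\Omega$ of size $2^{O(d)}$ such that every assignment to at most $d$ positions extends to a member of $Z$. To do so, put $d'=\min(d,|\Omega|)$ and compose the maps in $\mathcal K(|\Omega|,d')$ with all maps $[d']\to\{0,1\}$.

Let $X$ consist of the pairs $(z,z+\delta)$, with addition modulo 2, where $z\in Z$ and $\delta$ is the indicator of a set
$$(\{j\}\times E_u)\cup(\{j'\}\times E_{u'}),\qquad j\ne j'.$$
The *type* of this point is $\{j,j'\}$, the set of rows in which its two halves differ. We have $|X|=2^{O(d)}$.

**The function.** There are $K$ players. Player $i$ has a block $x^i$ of $2|\Omega|$ variables, consisting of two *twins* for each position.

A *contestant* is a pair $(i,g)$ of a player and a type. For every two contestants with different players there is one *match* variable, whose value names the winner.

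Set $F=1$ exactly when some player $i$ has $x^i\in X$ and the contestant $(i,\operatorname{type}(x^i))$ wins all its matches. There are at most $2K|\Omega|+K^2\tau^4=2^{O(d)}$ variables.

**Upper bounds.** Suppose a tree of size $s$ outputs a type on every input and is correct on $X$. We compute $F$ as follows.

1. Run this tree on each block, obtaining types $g_1,\dots,g_K$.
2. Use $K-1$ match queries to eliminate all but one of the contestants $(i,g_i)$. An eliminated player cannot witness $F=1$.
3. For the survivor, test whether $x^i\in X$ using the prefix tree of $X$. Then check its matches, stopping at the first loss.

The resulting tree has size at most
$$s^K\,2^{K-1}\,(2|\Omega||X|+1)(K\tau^2+1)=s^K2^{O(d)}.$$

The prefix tree of $X$ determines types with $s=2^{O(d)}$. This gives the required explicit tree in time $2^{O(Kd)}$.

If $S$ is a hitting set of size at most $k$, reading both twins at each position of $[\tau]\times S$ determines the type. Then $s\le2^{2k\tau}$, so $s^K\le2^{2d}$ and $F$ has a tree of size $2^{O(d)}$.

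**Lower bound.** Suppose there is no hitting set of size at most $2Kk$. Take any tree for $F$ and follow a random path. If the queried variable has a twin that was already answered, repeat that answer. Otherwise toss a fair coin.

Charge each toss to one player: the owner for a block variable, and the losing contestant's player for a match variable. We claim that every possible path has at least $Kd$ tosses.

The leaf reached is consistent with an input in which all twins agree. No block of that input is in $X$, so the leaf is labelled $0$.

Suppose its path has fewer than $Kd$ tosses. Then some player $i$ has fewer than $d$ charges. Call a position *touched* if either of its twins in $x^i$ was queried. Fewer than $d$ positions are touched. So fewer than $d/(2Kk)=\tau/2$ rows contain at least $2Kk$ touched positions.

Call the other rows *open*. The touched positions of an open row $j$ do not form a hitting set, so some set $\{j\}\times E_u$ is entirely untouched. The number of types made of two open rows is at least
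$$\binom{\tau/2+1}{2}>\frac{\tau^2}{8}\ge d.$$
Hence for one such type $g$, the contestant $(i,g)$ has lost no queried match.

Choose $\delta$ of type $g$ avoiding all touched positions. Choose $z\in Z$ agreeing with the answers at the touched positions. Set $x^i=(z,z+\delta)$, let $(i,g)$ win all its unqueried matches, and complete the input consistently with the path. This input reaches the same leaf and has $F=1$, a contradiction.

Every leaf is therefore reached with probability at most $2^{-Kd}$. So there are at least $2^{Kd}$ leaves. ∎

### Proof of Theorem 2

We use Bagnol's encoding of decision trees, in one-sided form. For a tree $T$ computing $F$ on $\nu$ variables, build a proof $\pi_T$ of
$$\alpha_1^\perp\&\alpha_1^\perp,\ \dots,\ \alpha_\nu^\perp\&\alpha_\nu^\perp,\quad
\alpha_1\otimes(\cdots\otimes(\alpha_\nu\otimes\beta^\perp)),\quad \beta\oplus\beta.$$
Each query becomes the corresponding $\&$-rule. At a leaf labelled $b$, decompose all the tensors. Prove the premise containing $\alpha_j$ by an axiom if $x_j$ was queried, and by a $\&$-rule over two axioms otherwise. Prove $\beta^\perp,\beta\oplus\beta$ by choosing side $b$.

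This construction takes time polynomial in $\nu$ and the size of $T$. The slice at $v$ links each $\alpha_j$ to copy $v_j$ of $\alpha_j^\perp$, and links $\beta^\perp$ to copy $F(v)$ of $\beta$. So trees for the same function give equivalent proofs.

Conversely, any proof $\rho\sim\pi_T$ yields a tree for $F$ of size at most $|\rho|$. Starting at the root, query at $\&$-rules, pass through unary rules, and at tensors follow the premise containing $\beta^\perp$. At the axiom, output which copy of $\beta$ is used. By Lemma 3, this tree computes $F$.

Apply the encoding to the tree of Proposition 10. There is an absolute constant $c_0$ such that $\mathrm{opt}(\pi_T)\le2^{c_0d}$ in the first case. In the second case, $\mathrm{opt}(\pi_T)\ge2^{Kd}$.

Suppose an algorithm as in Theorem 2 exists, with exponent $c$. Fix an integer $K>\max(1,cc_0)$. On input $\pi_T$, its output is shorter than $2^{Kd}$ in the first case, and has length at least $2^{Kd}$ in the second. Since $K$ is constant, the total running time is
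$$2^{O(Kd)}=2^{O(k^2)}(n\mu)^{O(1)}.$$
This solves gap hitting set with $\gamma=2K$ in fixed-parameter time, so W[2] = FPT.

Finally, suppose $\mathbf t$ and $\mathbf s$ are as in the theorem. The polynomial-time map $\mathbf s\circ\mathbf t$ returns the same proof on $\pi$ as on a shortest equivalent proof. Its output therefore has length at most $\mathrm{opt}(\pi)^c$ for some constant $c$, which has just been excluded. ∎

The same arguments apply directly to decision trees. They have a logspace complete invariant by Section 5. By Proposition 10, unless W[2] = FPT, no polynomial-time algorithm converts every tree into an equivalent one of size polynomial in the optimum and the number of variables.
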